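\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage[top=1.2in,bottom=1.4in,left=1.3in,right=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\fii}{\mathfrak{f}}
\DeclareMathOperator{\mcg}{Map}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Int}{int}

\title{Which infinite type surfaces have a good curve graph?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the infinite type surfaces whose mapping class group acts with unbounded orbits on a connected graph of curves. This answers a question of Durham, Fanoni and Vlamis, and disproves their conjecture on surfaces of finite-invariance index 1. We also determine when the graph can be chosen hyperbolic with a nonelementary action, and we remove the tameness and CB generation hypotheses from the Horbez--Qing--Rafi classification of big mapping class groups with nonelementary hyperbolic actions.
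\end{abstract}

\maketitle

\section{Introduction}

Durham, Fanoni and Vlamis \cite{DFV} asked which infinite type surfaces $\Sigma$ have a \emph{good curve graph}, meaning a connected graph whose vertices are curves on $\Sigma$ and on which $\mcg(\Sigma)$ acts with unbounded orbits. Any invariant set of curves and any invariant set of edges are allowed. They defined the \emph{finite-invariance index} $\fii(\Sigma)$ as the supremum of the sizes of finite invariant collections of disjoint, nonempty, proper closed sets of ends, with $\fii(\Sigma)=\infty$ if the genus is finite and positive. They proved that a good curve graph exists if $\fii(\Sigma)\geq 4$, that none exists if $\fii(\Sigma)=0$, and that the index does not decide the question when it is $2$ or $3$. They conjectured that none exists if $\fii(\Sigma)=1$ \cite[Conjecture 9.1]{DFV}. Lanier and Loving \cite{LL} confirmed this for surfaces with no nondisplaceable compact subsurface, whose end spaces are then self-similar. We show that the conjecture fails in every other case. Examples come from the method of Mann and Rafi \cite{MR2}, who obstruct self-similarity by counting non-comparable ends.

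\begin{theorem}\label{thm:one}
A surface with $\fii(\Sigma)=1$ has a good curve graph if and only if its end space is not self-similar. In particular, there are planar surfaces with $\fii(\Sigma)=1$ that have a good curve graph.
\end{theorem}

To answer the general question we need two notions. A curve is \emph{trapped} if some compact set meets all of its images under homeomorphisms of $\Sigma$. A \emph{side} is the closure of a complementary component of a separating simple closed curve. It \emph{shrinks to} an end $x$ if every neighborhood of $x$ contains a translate of it. A nonseparating curve is trapped exactly when the genus is finite, and a separating curve is trapped exactly when neither side shrinks to an end (Lemma \ref{lem:trapped}).

A \emph{neck} at $x$ is a side $U$ with essential boundary such that $x$ is the only maximal end of $\Sigma$ in $U$, the side $U$ shrinks to $x$, and either $\mcg(\Sigma)$ fixes $x$ or $\Sigma$ has exactly two maximal ends. Its \emph{collars} are the surfaces $U-\Int V$, where $V\subset\Int U$ is a translate of $U$ having $x$ as an end. The neck is \emph{long} if, for every neighborhood $\Omega$ of $x$, the collars with $V\subset\Omega$ have infinitely many homeomorphism types. By the classification of surfaces, these are all conditions on genus and end spaces.

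\begin{theorem}\label{thm:main}
An infinite type surface has a good curve graph if and only if it has a trapped curve or a long neck.
\end{theorem}

\begin{corollary}\label{cor:countable}
An infinite type surface with countably many ends fails to have a good curve graph if and only if its genus is zero or infinite and its maximal ends form a single orbit of size $1$ or $3$.
\end{corollary}

Good curve graphs were previously known in finite positive genus \cite{AV}, for the surfaces treated in \cite{DFV}, and for certain surfaces with CB generated mapping class group. The last class includes translatable surfaces studied by Schaffer-Cohen \cite{SC} and stable surfaces studied by Bar-Natan, Qing and Rafi \cite{BQR}. Trapped curves are the \emph{non-peripheral} curves of \cite{BQR}. Theorem \ref{thm:main} needs no stability, tameness or generation hypothesis.

One would also like the graph to be Gromov hyperbolic and the action to be \emph{nonelementary}, that is, to have two independent loxodromic elements. Horbez, Qing and Rafi \cite{HQR} built a continuous nonelementary action on a hyperbolic space from any nondisplaceable subsurface of finite type. They proved the converse when the end space is tame and the group is CB generated, and left the general case open.

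\begin{theorem}\label{thm:hyp}
Let $\Sigma$ be an infinite type surface.
\begin{enumerate}
\item $\Sigma$ has a hyperbolic good curve graph with nonelementary action if and only if it has a trapped curve.
\item $\mcg(\Sigma)$ has a continuous nonelementary isometric action on a hyperbolic space if and only if $\Sigma$ has a nondisplaceable subsurface of finite type.
\end{enumerate}
\end{theorem}

Section \ref{sec:tools} collects facts on ends and on subsurface projections, and Section \ref{sec:one} proves Theorem \ref{thm:one}. Section \ref{sec:detour} gives a small cancellation construction of good curve graphs on curves that are not trapped. In Section \ref{sec:main} we verify its hypothesis by another comparison of ends, and prove Theorem \ref{thm:main} and its corollary. Theorem \ref{thm:hyp} is proved in Section \ref{sec:hyp}.

\section{Toolkit: Shrinking sides and projections}\label{sec:tools}

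Throughout, $\Sigma$ is a connected, oriented, infinite type surface without boundary, $E$ is its end space, and $G=\mcg(\Sigma)$. Homeomorphisms of surfaces preserve orientation, and a \emph{translate} is an image under a homeomorphism of $\Sigma$. Homeomorphisms between sets of ends preserve the subsets of non-planar ends. A \emph{curve} is an isotopy class of simple closed curves bounding neither a disc nor a once-punctured disc. We write $E(U)$ for the set of ends of a subsurface $U$.

We use the classification of surfaces \cite{Richards} in the following form. For connected surfaces with compact boundary and equal genus, any homeomorphism of end spaces, together with any bijection of boundary components, is induced by a homeomorphism. Also, any partition of $E$ into two clopen sets is induced by a separating simple closed curve.

In the order of \cite{MR1}, $y\preccurlyeq x$ means that $x\in\overline{Gy}$. So the set $\calM$ of maximal ends is the union of the minimal nonempty closed invariant subsets of $E$. Each of these subsets is finite or a Cantor set \cite[Proposition 4.7]{MR1}, and is a single orbit \cite[Theorem 1.2]{MR2}. Every nonempty closed invariant set contains one of them.

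The space $E$ is \emph{self-similar} if, in every finite clopen partition, some part contains a clopen copy of $E$. If this holds and the genus is zero or infinite, then $G$ is coarsely bounded \cite[Proposition 3.1]{MR1}: its continuous isometric actions all have bounded orbits. This applies to graphs of curves, since stabilizers of curves are open.

\subsection*{Shrinking sides}
The first lemma is standard.

\begin{lemma}\label{lem:absorb}
Let $X,A\subset E$ be clopen and let $x\in X$. If every neighborhood of $x$ contains a clopen copy of $A$ that misses $x$, then there is a homeomorphism $X\sqcup A\to X$ fixing $x$.
\end{lemma}

\begin{proof}
Choose disjoint copies $A_1,A_2,\ldots\subset X$ converging to $x$. Send $A$ to $A_1$ and $A_i$ to $A_{i+1}$, and fix all other points.
\end{proof}

\begin{lemma}\label{lem:trapped}
A nonseparating curve is trapped if and only if the genus is finite. A separating curve is trapped if and only if neither of its sides shrinks to an end.
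\end{lemma}

\begin{proof}
The nonseparating curves form one orbit, and they can be found outside every compact set exactly when the genus is infinite.

A curve with a shrinking side is not trapped. Conversely, if a separating curve is not trapped, then a sequence of its translates converges to an end $x$. Let $\Omega$ be a side that is a neighborhood of $x$. When a translate lies in $\Int\Omega$, one of its sides contains the connected set $\Sigma-\Int\Omega$, so the other lies in $\Omega$. The same side of the original curve occurs for arbitrarily small $\Omega$, and this side shrinks to $x$.
\end{proof}

Discs and once-punctured discs also shrink. So if no curve is trapped, the genus is zero or infinite and every separating simple closed curve has a shrinking side.

The set $\Sh(U)$ of ends to which a side $U$ shrinks is closed and invariant, and it lies in $\overline{Gy}$ for every $y\in E(U)$. This has the following consequence.
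\begin{itemize}
\item[$(*)$] If $U$ shrinks and $y\in E(U)$ is maximal, then $\Sh(U)=Gy$, and all maximal ends in $U$ belong to $Gy$. If $Gy$ is finite, then $y$ is the only maximal end in $U$.
\end{itemize}
The last assertion holds because a small neighborhood of $y$ contains only one point of $Gy$.

\begin{lemma}\label{lem:structure}
Suppose that no curve is trapped.
\begin{enumerate}
\item Either $\calM$ has at most three points, or it consists of a Cantor orbit and at most one further point.
\item Suppose that $\calM$ is a finite orbit or has three points, and let $x\in\calM$. Then any two clopen sets whose only maximal end is $x$ are homeomorphic by a map fixing $x$. If the genus is infinite, then $x$ is non-planar.
\item If $\calM$ is a point or a Cantor orbit, then $E$ is self-similar.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call two distinct maximal ends \emph{incompatible} unless they lie in the same Cantor orbit. By $(*)$, a shrinking side contains no incompatible pair. Two disjoint incompatible pairs could be separated by a simple closed curve, so they do not exist. This gives (1).

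(2) We claim that every $z\in E-\calM$ is an end of a side that shrinks to $x$. If $\calM$ has three points, separate $x$ and $z$ from the other two maximal ends. By $(*)$, it is the side containing $x$ that shrinks, and it shrinks to $x$. In infinite genus we may include a handle in this side, so $x$ is non-planar.

Now let $\calM$ be a single orbit. It lies in every nonempty closed invariant set. So every shrinking side shrinks to $x$, and $x$ is non-planar if the genus is infinite. If some shrinking side contains a maximal end, then its translates cover $E$. Otherwise, separate $z$ from $\calM$; the side containing $z$ must shrink. This proves the claim.

Let $A\subset E-\calM$ be clopen in $E$. By the claim and compactness, $A$ has a finite clopen partition whose parts can each be moved into any neighborhood of $x$. Their images miss $x$, so by moving them one at a time we can keep the images disjoint. Thus $A$ satisfies the hypothesis of Lemma \ref{lem:absorb} at $x$. If $x$ is the only maximal end of both $X$ and $X'$, then taking $A=X-X'$ and $A=X'-X$ gives $X\cong X\cap X'\cong X'$.

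(3) If $\calM$ is a point, this follows from (2). If $\calM$ is a Cantor orbit, take a separating curve with maximal ends on both sides. One side shrinks to every point of $\calM$, and its translates cover $E$. So $E$ has a finite clopen partition whose parts can each be moved into any neighborhood of any maximal end. A clopen set meeting $\calM$ contains arbitrarily many disjoint such neighborhoods, and hence a clopen copy of $E$.
\end{proof}

\subsection*{Subsurface projections}
Call a compact connected subsurface $W$ \emph{admissible} if its pants decompositions have at least two interior curves, and each complementary component has at least one end of $\Sigma$ and exactly one boundary circle. Such subsurfaces exhaust $\Sigma$. We consider them up to isotopy, and treat a boundary circle around a puncture as a puncture. The curve graph $\calC(W)$ is hyperbolic, and pseudo-Anosov maps act on it loxodromically \cite{MM1}.

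A multicurve \emph{cuts} $W$ if it cannot be isotoped off $W$. For multicurves $a,b$ cutting $W$, let $d_W(a,b)$ be the diameter of the union of their projections to $\calC(W)$ \cite{MM2}. Suppose that $Y$ and $Z$ are distinct translates of $W$ and some vertex of $\calC(Z)$ cuts $Y$. They are then neither disjoint nor nested, so they \emph{overlap}: $\partial Y$ cuts $Z$ and $\partial Z$ cuts $Y$. There is a universal constant $C>0$ with the following properties.
\begin{itemize}
\item[(P1)] The number $d_Y(a,b)$ is bounded in terms of the intersection number $i(a,b)$ alone, and is at most $C$ if $i(a,b)=0$.
\item[(P2)] If $Y$ and $Z$ overlap, a curve $u$ cuts both, and $d_Y(u,\partial Z)>C$, then $d_Z(u,\partial Y)\leq C$.
\end{itemize}
For (P1) see \cite{MM2} and \cite[Section 2]{MR1}. Property (P2) is Behrstock's inequality \cite{Behrstock}, with the uniform constant given in \cite[Lemma 5.2]{BBF}. Both statements take place in a finite type subsurface, so they hold in $\Sigma$.

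\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

We first turn a trapped curve into a graph. The hyperbolic space we use is that of \cite{HQR}. What we add is that the stabilizer of the curve has bounded orbits in it.

\begin{proposition}\label{prop:trapped}
The orbit of a trapped curve $c$ is the vertex set of a hyperbolic good curve graph on which $G$ acts nonelementarily.
\end{proposition}

\begin{proof}
Choose an admissible $W$ so large that $c\in\calC(W)$ and every translate of $c$ cuts $W$. Then $c$ cuts every translate of $W$, and distinct translates of $W$ overlap. As verified in \cite[Section 2]{HQR}, their curve graphs satisfy the projection axioms of \cite{BBF}. For every sufficiently large parameter $\Theta$, we obtain a hyperbolic metric graph $X$ on which $G$ acts, whose vertex set is the disjoint union of the vertex sets of the graphs $\calC(Y)$, $Y\in GW$. Each $\calC(Y)$ is isometrically embedded \cite[Lemma 4.2 and Theorem 4.17]{BBF}. The action is cobounded, and pseudo-Anosov maps of $W$ show that it is nonelementary.

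Let $o\in X$ be the vertex $c$ of $\calC(W)$. Its projection to $\calC(Y)$ is $c$ if $Y=W$, and is the projection of $\partial W$ otherwise. In both cases it is within $C$ of the projection of the curve $c$, by (P1). Hence if $gc=c$, the projections of $o$ and $go$ to every $\calC(Y)$ are within $2C$ of each other. The distance formula \cite[Theorem 4.13]{BBF} bounds $d_X(o,go)$ by $6\Theta$ plus four times the sum of the (boundedly modified) projection distances exceeding $\Theta$. For large $\Theta$ this sum is empty. So the orbit of $o$ under the stabilizer of $c$ is bounded.

Join distinct curves $gc$ and $hc$ whenever $d_X(go,ho)\leq r$. For large $r$, the \v{S}varc--Milnor argument shows that this graph is connected and coarsely equivariantly quasi-isometric to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
If $\fii(\Sigma)=1$, the genus is zero or infinite, and $\calM$ is a point or a Cantor orbit \cite[Lemma 3.1]{LL}. If $E$ is self-similar, then $G$ is coarsely bounded and there is no good curve graph, as noted in \cite{LL}. Otherwise there is a trapped curve by Lemma \ref{lem:structure}(3), and Proposition \ref{prop:trapped} applies.

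For an explicit example, take the planar surface built in \cite[Section 3]{MR2} from a flute by attaching decorated Cantor trees $T_1,T_2,\dots$. Its end space is $\{p\}\cup E_1\cup E_2\cup\cdots$, where the sets $E_i=E(T_i)$ converge to the unique maximal end $p$. The decorations provide non-comparable ends $z_1,z_2,\dots$ such that
\[
|E_i\cap Gz_n|=\max(1,2^{n-i}).
\]
If a nonempty closed set has finitely many translates, their union contains $p$. Since $p$ is fixed, the set itself contains $p$. Hence $\fii=1$.

We check by counting that $\partial T_1$ is trapped. A side that shrinks must shrink to $p$. If $T_1$ did, some translate of $E_1$ would lie in $E_2\cup\dots\cup E_N$ for some $N$. This is excluded by the count in \cite{MR2}: the first set contains $2^N$ points of $Gz_{N+1}$, and the second contains $2^N-2$. If the other side did, some translate of $E_1$ would contain $E_1\cup E_2$. But $E_1$ contains one point of $Gz_1$, and $E_1\cup E_2$ contains two.
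\end{proof}

\section{Toolkit for Theorem \ref{thm:main}: Long detours}\label{sec:detour}

Fix a curve $c$ with orbit $\calO$. A $G$-invariant graph with vertex set $\calO$ is \emph{cofinite} if it has finitely many orbits of edges. It need not be connected. A set of curves is \emph{trapped} if some compact set meets every representative of each of its members.

\begin{proposition}\label{prop:detour}
Suppose that $c$ is not trapped, but that every ball of finite radius in every cofinite graph on $\calO$ is trapped. Then $\calO$ is the vertex set of a good curve graph.
\end{proposition}

We will connect $c$ to each of its translates in turn, by paths so complicated that they create no shortcuts between disjoint curves. The paths follow the axes provided by the next lemma.

\begin{lemma}\label{lem:axis}
Let $W$ be admissible with $c\in\calC(W)$, and let $\Lambda$ be the group of automorphisms of $\calC(W)$ induced by the stabilizer of $W$ in $G$. For every $B>0$ there is a loxodromic $f\in\Lambda$ such that
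\begin{enumerate}
\item $d_W(c,f^jc)>B$ for all $j\neq0$;
\item for every $r$, the intersection of the $r$-neighborhoods of $\langle f\rangle c$ and $\lambda\langle f\rangle c$ has diameter bounded independently of $\lambda\in\Lambda-\langle f\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action of $\Lambda$ is cobounded, nonelementary and acylindrical \cite{Bowditch}. A finite normal subgroup commutes with a power of each Dehn twist, so it fixes every curve and is trivial. For such an action there is a loxodromic element $f_0$ whose maximal virtually cyclic overgroup is $\langle f_0\rangle$ itself; this is \cite[Lemma 5.6]{Hull}, applied to a Cayley graph of $\Lambda$ quasi-isometric to $\calC(W)$. Translates of a quasi-axis by elements outside this overgroup have uniformly bounded coarse intersection with it \cite[Section 6.1]{DGO}. So (2) holds for $f_0$ and all its conjugates.

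Suppose that $d_W(v,f_0^jv)\leq B$ for some $j\neq0$. Then $|j|$ is bounded in terms of $B$ and the translation length of $f_0$. Taking a large common multiple $m$ of the possible values, we get $d_W(v,f_0^mv)\leq mB$. By hyperbolicity, all such $v$ lie in a bounded neighborhood of $\langle f_0\rangle c$. Since the action is nonelementary, some $\lambda c$ lies outside this neighborhood. Take $f=\lambda^{-1}f_0\lambda$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\Gamma$ be a cofinite graph on $\calO$ whose balls are trapped, let $c'\in\calO$, and let $n\geq1$. There is a cofinite graph $\Gamma'\supset\Gamma$ in which $c$ is connected to $c'$, and in which every geodesic of length at most $n$ between disjoint curves is a path of $\Gamma$.
\end{lemma}

\begin{proof}
We may assume that $c$ and $c'$ lie in different components of $\Gamma$. Choose an admissible $W$ such that $c,c'\in\calC(W)$ and every curve within $\Gamma$-distance $n$ of $c$ or $c'$ cuts $W$. Adjacent vertices of $\Gamma$ have bounded intersection number. So by (P1) there is $B>0$ with the following property: if all vertices of a $\Gamma$-path of length at most $n$ cut a translate $Y$ of $W$, then its endpoints satisfy $d_Y\leq B$. Apply Lemma \ref{lem:axis} with the constant $B+2d_W(c,c')$. The resulting $f$ satisfies
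\begin{equation}\label{eq:gap}
d_W(f^ia,f^jb)>B\qquad\text{for } a,b\in\{c,c'\} \text{ and } i\neq j.
\end{equation}

Let $N$ be a large integer, to be specified below. Let $\Delta$ be the graph with the distinct vertices $f^ic$ and $f^ic'$, for $i\in\Z$, and the edges
\[
\{f^ic,\,f^{i+N}c\}\qquad\text{and}\qquad\{f^{i+nN}c,\,f^ic'\}.
\]
The distance from $f^ic$ to $f^ic'$ in $\Delta$ is $n+1$. Let $\Gamma'$ be the union of $\Gamma$ and all translates of $\Delta$. It is cofinite and connects $c$ to $c'$. Call a pair $(g\Delta,gW)$ a \emph{sheet}, with \emph{support} $gW$. Since $f$ is induced by an element of $G$ preserving $W$, every curve within $\Gamma$-distance $n$ of a vertex of a sheet cuts its support.

Consider a geodesic of $\Gamma'$ from $u$ to $v$, of length at most $n$, that uses an edge not in $\Gamma$. We must show that $u$ and $v$ intersect.

\smallskip\noindent\emph{Step 1: One sheet.}
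Assign to each new edge of the geodesic a sheet containing it. Suppose that two successive new edges are assigned the same sheet. After a translation, the $\Gamma$-path between them joins $f^ia$ to $f^jb$, with $a,b\in\{c,c'\}$. Then $i=j$ by \eqref{eq:gap}, and $a=b$ because $c$ and $c'$ are not connected in $\Gamma$. As a geodesic repeats no vertex, this $\Gamma$-path is trivial. Our geodesic therefore has the form
\[
\gamma_0\sigma_1\gamma_1\cdots\sigma_m\gamma_m,\qquad m\geq1,
\]
where the $\gamma_i$ are possibly trivial $\Gamma$-paths, each $\sigma_i$ is a nontrivial path in one sheet, and successive sheets are distinct.

Along a path in $\Delta$, the exponent of $f$ is constant modulo $N$. Distinct vertices with the same exponent are $n+1$ apart. So the exponents at the endpoints of $\sigma_i$ differ by a nonzero multiple of $N$. In the curve graph of the support, these endpoints are at distance at least $\tau N-2d_W(c,c')$, where $\tau>0$ is the stable translation length of $f$.

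\smallskip\noindent\emph{Step 2: One support.}
Group the $\sigma_i$ into maximal blocks of successive paths with the same support. Consider a block with support $Y$. Let $w_0$ be its initial vertex, and let $w_1,\dots,w_s$ be the terminal vertices of its paths. The jumps between these paths have $d_Y\leq B$. So a geodesic $[w_{i-1},w_i]$ in $\calC(Y)$ has length at least $\tau N-2d_W(c,c')-B$, and it stays within a distance independent of $N$ of the vertex set of the corresponding sheet.

Distinct sheets with the same support differ, after a translation, by an element of $\Lambda-\langle f\rangle$. By Lemma \ref{lem:axis}(2), the Gromov products $(w_{i-1}\,|\,w_{i+1})_{w_i}$ are therefore bounded independently of $N$. The local-to-global estimate for broken geodesics \cite[Chapter 5]{GH} now gives $d_Y(w_0,w_s)\geq\tau N-O(1)$ for large $N$, with a constant independent of $N$ and of the path. We fix $N$ so that this bound exceeds $2B+4C$.

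\smallskip\noindent\emph{Step 3: Several supports.}
This step is a ping-pong argument in the manner of \cite{CLM}. Let the blocks have supports $Y_1,\dots,Y_k$, initial vertices $p_j$ and terminal vertices $q_j$. The curves $q_j$ and $p_{j+1}$ cut both $Y_j$ and $Y_{j+1}$, and are within $B$ in both projections. In particular, $Y_j$ and $Y_{j+1}$ overlap. We claim that
\[
u \text{ cuts } Y_j\qquad\text{and}\qquad d_{Y_j}(u,p_j)\leq B+2C.
\]
For $j=1$ this follows from the path $\gamma_0$. Suppose that it holds for some $j<k$. Since $p_{j+1}$ is disjoint from $\partial Y_{j+1}$,
\[
d_{Y_j}(u,\partial Y_{j+1})>(2B+4C)-(B+2C)-B-C=C.
\]
By (P1), $u$ crosses $\partial Y_{j+1}$, so it cuts $Y_{j+1}$. By (P2), $d_{Y_{j+1}}(u,\partial Y_j)\leq C$. Since $q_j$ is disjoint from $\partial Y_j$, we get $d_{Y_{j+1}}(u,p_{j+1})\leq 2C+B$, which proves the claim.

Finally, $v$ cuts $Y_k$ and $d_{Y_k}(q_k,v)\leq B$. So $d_{Y_k}(u,v)>2C$, and $u$ and $v$ intersect by (P1).
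\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:detour}]
Enumerate $\calO=\{c_1,c_2,\dots\}$. Let $\Gamma_0$ have no edges, and obtain $\Gamma_n$ from $\Gamma_{n-1}$ by applying Lemma \ref{lem:step} to $c_n$ and $n$. The union $\Gamma$ of these graphs is connected and invariant.

Fix $n$. The ball of radius $n$ about $c$ in $\Gamma_{n-1}$ is trapped, while $c$ is not. So some $c'\in\calO$ outside this ball is disjoint from $c$. If $d_\Gamma(c,c')\leq n$, the same inequality holds in some $\Gamma_m$ with $m\geq n$. By Lemma \ref{lem:step} it then holds in $\Gamma_{m-1}$, and by descent in $\Gamma_{n-1}$, a contradiction. Hence $\Gamma$ has infinite diameter.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Proposition \ref{prop:trapped}, we may assume that no curve is trapped. We show that every vertex of a good curve graph bounds a long neck, and then that every long neck gives a good curve graph.

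\subsection*{Curves with bounded orbit}
Let $c$ be a vertex of a connected invariant graph of curves, and suppose that $c$ does not bound a long neck. We show that its orbit is bounded, and hence that all orbits are. As in \cite[Proposition 4.1]{DFV}, it suffices to join any two translates of $c$ by a chain of bounded length whose successive pairs lie in a fixed finite set of $G$-orbits. It is also enough to do this for translates under a finite index subgroup.

If $c$ is nonseparating, the genus is infinite and the orbit is bounded by \cite[Proposition 4.2(3)]{DFV}. Otherwise, let $U$ be a shrinking side of $c$. Let $Z$ be the invariant set of ends $z$ such that every neighborhood of $z$ contains a translate of $U$ that does not have $z$ as an end.

Suppose first that $Z\neq\emptyset$. By invariance, every translate of $U$ misses a point of $Z$. Call two disjoint translates of $U$ a \emph{generic pair} if the region $P$ between them has an end in $Z$. In that case $E(P)\cong E(P)\sqcup E(U)$ by Lemma \ref{lem:absorb}, and $P$ has infinite genus if $U$ has positive genus. So $P$ has the same genus and end space as $\Sigma-\Int U$. It follows that the generic pairs form a single orbit.

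Given translates $U'$ and $U''$, choose $z'\in Z-E(U')$ and $z''\in Z-E(U'')$. Choose a translate $V'$ near $z'$ that misses $U'$, $z'$ and $z''$. Then choose a translate $V''$ near $z''$ that misses $U''$, $V'$ and $z''$. Successive pairs in the chain $U',V',V'',U''$ are generic, so the orbit of $c$ is bounded.

Now suppose that $Z=\emptyset$. An accumulation point of $\Sh(U)$ would belong to $Z$, so $\Sh(U)$ is finite and consists of maximal ends. Each of them is an end of a translate of $U$. Thus $U$ has an end $x\in\Sh(U)$, and by $(*)$ it has no other maximal end. The stabilizer $G_x$ has finite index in $G$.

If $U$ is a neck, there is a neighborhood $\Omega\subset\Int U$ of $x$ such that the collars $U-\Int V$ with $V\subset\Omega$ have finitely many homeomorphism types. The corresponding pairs $(U,V)$ lie in finitely many orbits. For $g\in G_x$, any translate $V\subset\Omega\cap g\Omega$ gives the required chain $U,V,gU$.

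If $U$ is not a neck, then $x$ is not fixed and $|\calM|\neq2$. So $|\calM|=3$ by Lemma \ref{lem:structure}(1). Let $y\neq x$ lie in the orbit of $x$. For $g\in G_x$, choose a translate $V$ of $U$ in a small neighborhood of $y$, disjoint from $U$ and $gU$. Each of the pairs $(U,V)$ and $(gU,V)$ cuts $\Sigma$ into three pieces with one maximal end each. By Lemma \ref{lem:structure}(2), all such pairs lie in one orbit. Again the orbit of $c$ is bounded.

\subsection*{Collars and flux}
Let $U$ be any neck at $x$. Put $c=\partial U$, $H=G_x$ and $\calO=Gc$. If $H\neq G$, then $\calM=\{x,y\}$ is one orbit, and Lemma \ref{lem:structure}(2) shows that $H$ is transitive on the curves separating $x$ from $y$. So $\calO=Hc$ in all cases. For $a\in\calO$, let $U_a$ be the side of $a$ containing $x$.

Homeomorphism types of connected surfaces with two boundary circles form a commutative monoid under gluing along one circle. Let $\calQ$ be the countable subset of types of collars. A surface $P$ belongs to $\calQ$ exactly when gluing it to the boundary changes neither the type of $(U,x)$ nor the type of $\Sigma-\Int U$. Hence $\calQ$ is a submonoid, and
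\begin{equation}\label{eq:subtract}
P\in\calQ \text{ and } P+P'\in\calQ\quad\Longrightarrow\quad P'\in\calQ.
\end{equation}
Let $F$ be the Grothendieck group of $\calQ$. Thus $[P]=[P']$ in $F$ if and only if $P+P''=P'+P''$ for some $P''\in\calQ$.

For $a,b\in\calO$, choose a translate $V$ of $U$ in the interior of $U_a\cap U_b$, and set
\[
h(a,b)=[U_a-\Int V]-[U_b-\Int V]\in F.
\]
Making $V$ smaller adds the same collar to both terms. So $h$ depends neither on $V$ nor on the representatives of $a$ and $b$. It is $H$-invariant and satisfies $h(a,b)+h(b,b')=h(a,b')$. Therefore
\[
\phi\colon H\to F,\qquad\phi(g)=h(c,gc),
\]
is a homomorphism. It is surjective, since its image contains the class of every collar. It is a version of the homomorphisms that count shifted handles or ends in \cite{APV,MR1,HQR}.

If $g$ exchanges $x$ and $y$, then $h(ga,gb)=-h(a,b)$. To see this, enclose $a$ and $b$ between two curves of $\calO$, one near $x$ and one near $y$. Each of $a$ and $b$ cuts the enclosed region into two collars, and the sum is the same in both cases. So the difference of the two collars facing $y$, which is $h(ga,gb)$, is the negative of the difference of the two facing $x$.

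Call a collar \emph{universal} if its end space contains a clopen copy of the end space of every collar.

\begin{lemma}\label{lem:short}
If $U$ is long, then $F$ is infinite or no collar is universal.
\end{lemma}

\begin{proof}
Suppose that $F$ is finite and $R$ is universal. If $R$ has finite genus, then so does every collar. Genus then defines a homomorphism $F\to\Z$, so all collars are planar. Thus in any case, for $P\in\calQ$ we can find $P'$ with $P+P'=R$, by taking $E(P')$ to be the complement of a copy of $E(P)$ in $E(R)$. By \eqref{eq:subtract}, $P'\in\calQ$.

In particular $2R+R'=R$ for some $R'\in\calQ$. Put $e=R+R'$. Then $R+e=R$, and every element of $\calQ$ is a summand of $e$. If $R+P_1$ and $R+P_2$ have the same class in $F$, they become equal after adding some collar, hence after adding $e$, and so they are equal. Thus $R+\calQ$ is finite. Write $R=U-\Int V_0$. Every collar $U-\Int V$ with $V\subset\Int V_0$ belongs to $R+\calQ$, so $U$ is not long.
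\end{proof}

We build a good curve graph in each of the two cases.

\subsection*{Infinite flux case}
We first recall why an infinite abelian group $F$ has a symmetric generating set $S\ni0$ with unbounded word length. If $F$ is not torsion, take a homomorphism $\psi\colon F\to\mathbb{Q}$ and an element $s_0$ with $\psi(s_0)>0$, and let $S=\{s:|\psi(s)|\leq\psi(s_0)\}$.

If $F$ is torsion, it surjects onto $\bigoplus_pF/pF$, where $p$ ranges over the primes. If this group is infinite, write it as a direct sum of cyclic groups and pull back the union of the summands. Otherwise some finite subgroup $F_0$ surjects onto it. Then $F/F_0$ is divisible and nonzero, so $F$ surjects onto some $\Z[1/p]/\Z$. Pull back $\{0\}\cup\{\pm p^{-j}:j\geq1\}$. Each iterated sumset of this set is countable and compact in $\mathbb{R}/\Z$, so it cannot contain the dense subgroup $\Z[1/p]/\Z$.

Now join distinct $a,b\in\calO$ when $h(a,b)\in S$. This graph is $G$-invariant because $S$ is symmetric. Since $\phi$ is surjective, the graph is connected, and the distance from $c$ to $gc$ is at least the word length of $\phi(g)$ for $g\in H$. So it is a good curve graph.

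\subsection*{Case of no universal collar}
We verify the hypothesis of Proposition \ref{prop:detour}. As in Section \ref{sec:one}, curves will be unable to escape because one clopen set of ends does not fit inside another.

For $a,b\in\calO$, let $D(a,b)$ be the symmetric difference of $E(U_a)$ and $E(U_b)$. It is unchanged if both sets are replaced by their complements, so $D(ga,gb)=gD(a,b)$ for all $g\in G$. It is covered by the end spaces of the two collars used to define $h(a,b)$, so it has a clopen copy in the end space of their sum. Also, $D(a,b')\subset D(a,b)\cup D(b,b')$.

Consider a ball about $c$ in a cofinite graph on $\calO$. By these remarks, there is a single collar $R$ such that $E(R)$ contains a clopen copy of $D(c,a)$ for every $a$ in the ball. Since $R$ is not universal, there is a collar $P=U-\Int gU$ such that $E(P)$ has no clopen copy in $E(R)$. The collars $P$ and $gP$ lie in $U$, while $g^{-1}P$ and $g^{-2}P$ lie on the other side of $c$. Let $K$ be a compact connected set containing the boundaries of these four collars.

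Suppose that $a\in\calO$ has a representative disjoint from $K$. This representative meets at most one of the four collars, so it misses one on each side of $c$. The union of these two collars with $K$ is connected, so it lies on one side of $a$. The ends of one of the two collars are therefore contained in $D(c,a)$, and $a$ is not in the ball. Thus the ball is trapped, and Proposition \ref{prop:detour} gives a good curve graph. This completes the proof of Theorem \ref{thm:main}.\qed

\subsection*{Countable end spaces}

\begin{proof}[Proof of Corollary \ref{cor:countable}]
When $E$ is countable, every neck $U$ is long. Indeed, $U$ is not a punctured disc, so when $gU$ lies in a small enough neighborhood of $x$, the collar $P=U-\Int gU$ is not an annulus. The collars $kP=U-\Int g^kU$ are then distinguished by their numbers of ends of top Cantor--Bendixson rank, or by their genera if $P$ is compact.

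Suppose that there is no good curve graph. Then there are no trapped curves and no necks. So the genus is zero or infinite, and $|\calM|\leq3$. If $|\calM|=2$, an essential curve separating the maximal ends would bound a neck, by $(*)$. If $|\calM|=3$ and one maximal end is fixed, the same is true of an essential curve separating it from the other two. Such curves exist because $\Sigma$ has infinite type. Hence $\calM$ is an orbit of size $1$ or $3$.

Conversely, suppose that $\calM$ is such an orbit and the genus is zero or infinite. In infinite genus, all maximal ends are non-planar. We claim that every clopen set $A$ disjoint from $\calM$ has a clopen copy in every neighborhood of each $x\in\calM$. This follows by induction on Cantor--Bendixson rank. The orbits of the finitely many points of top rank in $A$ accumulate at $x$, so small neighborhoods of these points have disjoint copies near $x$. The rest of $A$ has lower rank, so it has a copy closer still to $x$.

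By Lemma \ref{lem:absorb}, clopen sets containing the same nonempty set of maximal ends are homeomorphic. If $|\calM|=1$, then $E$ is self-similar and there is no good curve graph. If $|\calM|=3$, there are no necks, and every separating curve has a side $U$ with at most one maximal end. Arbitrarily near some maximal end we can then find a side homeomorphic to $U$ that contains the same maximal ends as $U$. The complementary sides are also homeomorphic, so $U$ shrinks. Thus no curve is trapped, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:hyp}}\label{sec:hyp}

The two existence statements are Proposition \ref{prop:trapped} and \cite[Theorem 1]{HQR}. For the converses we follow the strategy of \cite{HQR}, with $\phi$ in place of the shift homomorphisms that tameness provides there.

\begin{lemma}\label{lem:lox}
Suppose that no curve is trapped and that $U$ is a neck at $x$. In any continuous nonelementary action of $G$ on a hyperbolic space, some loxodromic element is represented by a homeomorphism that is the identity near $x$.
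\end{lemma}

\begin{proof}
High powers of two independent loxodromic elements generate a free subgroup of $H=G_x$ whose nontrivial elements are all loxodromic. Since $F$ is abelian, $\ker\phi$ contains a loxodromic element $g$. An isometry $g$ of a $\delta$-hyperbolic space with basepoint $o$ is loxodromic if and only if $d(o,g^{2m}o)>d(o,g^mo)+2\delta$ for some $m$ \cite[Chapter 9]{CDP}. So the loxodromic elements form an open set, and it suffices to approximate $g$ by maps that are the identity near $x$.

Given a compact set $K$, choose an $H$-translate $V_0$ of $U$ disjoint from $K$. We have $h(\partial V_0,g\partial V_0)=\phi(g)=0$. So for a translate $V$ in the interior of $V_0\cap gV_0$, the collars $V_0-\Int V$ and $gV_0-\Int V$ become homeomorphic after adding a common collar. Making $V$ smaller, we may assume that they are homeomorphic. Hence there is a homeomorphism that equals $g$ outside $V_0$, in particular on $K$, and is the identity on $V$.
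\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
(1) Suppose that no curve is trapped. By Section \ref{sec:main}, a vertex of a good curve graph bounds a neck at some end $x$. A map that is the identity near $x$ fixes a translate of this vertex, so it is not loxodromic. If the graph is hyperbolic, Lemma \ref{lem:lox} shows that the action is elementary.

(2) Suppose that every finite type subsurface is displaceable. Then no curve is trapped, since the subsurface $W$ in the proof of Proposition \ref{prop:trapped} is nondisplaceable. Three maximal ends, or a Cantor orbit together with a fixed point, would also give a nondisplaceable subsurface \cite[Example 2.5]{MR1}. By Lemma \ref{lem:structure}, either $E$ is self-similar, in which case $G$ is coarsely bounded and we are done, or $\calM=\{x,y\}$ has two points.

We claim that for any curve separating $x$ from $y$, the two sides shrink to $x$ and $y$ respectively. If $\calM$ is one orbit, this follows from Lemma \ref{lem:structure}(2). Otherwise $G$ fixes $x$ and $y$. Take a large admissible $W$ containing the curve, and let $\Omega_x$ and $\Omega_y$ be its complementary components at $x$ and $y$. Choose $g$ with $gW\cap W=\emptyset$. Since $gW$ separates $x$ from $y$, it lies in one of these components, say $\Omega_x$. The connected set $\Sigma-\Omega_x$ then lies in $g\Omega_y$, so $g^{-1}W\subset\Omega_y$. Thus $g$ moves the side containing $x$ into $\Omega_x$, and $g^{-1}$ moves the other side into $\Omega_y$. Letting $W$ grow proves the claim.

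In particular there is a neck at $x$. A map that is the identity near $x$ is supported on a side that shrinks to $y$, so it has conjugates converging to the identity. In a continuous isometric action its stable translation length is therefore zero. By Lemma \ref{lem:lox}, no continuous action on a hyperbolic space is nonelementary.
\end{proof}

\begin{remark}
For the ladder surface, $F=\Z$, and a good curve graph already appears in \cite{DFV}. For the planar surface with end space $\omega^\omega\cdot2+1$, each collar is absorbed by one of higher rank, so $F$ is trivial. Its mapping class group is not CB generated \cite[Theorem 1.5]{MR1}. The good curve graph of this surface comes from the construction in Section \ref{sec:detour}.
\end{remark}

\end{document}
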